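\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{The number of containers for triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The container theorem of Balogh--Morris--Samotij and Saxton--Thomason covers the triangle-free graphs on $n$ vertices by $\exp(O(n^{3/2}\log n))$ graphs with at most $\eps n^3$ triangles each, and $\exp(\Omega(n^{3/2}))$ such graphs were known to be necessary. We prove that the optimal number is $\exp(\Theta(n^{3/2}\sqrt{\log n}))$. We also prove that the expectation threshold of triangle-freeness has order $\sqrt{\log n/n}$. This closes two gaps left open by Gunby, He and Narayanan.

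The lower bounds come from a general theorem: a hypergraph with small codegrees has a random independent set, of the density given by the nibble, that meets \emph{every} prescribed set about as reliably as a binomial random set does. The proof develops the stabilized nibble used by Kim, by Guo and Warnke, and by Mubayi and Spanier.
\end{abstract}

\section{Introduction}

Write $\cT_n$ for the family of triangle-free graphs on $[n]=\{1,\dots,n\}$. We identify a graph or hypergraph with its set of edges. A family $\mathcal C$ of graphs on $[n]$ \emph{covers} $\cT_n$ if every member of $\cT_n$ is a subgraph of some member of $\mathcal C$, and the members of $\mathcal C$ are then called \emph{containers}. For fixed $0<\eps<1/6$, let $g(n,\eps)$ be the least size of a cover in which every container has at most $\eps n^3$ triangles. All logarithms are natural.

The hypergraph container theorem of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST} shows that $g(n,\eps)$ is far smaller than $|\cT_n|$. This is the standard first example of the method (see~\cite[Theorem 2.1]{BMSsurvey}). The resulting power of $n$ is known to be correct~\cite{ST,GHN}, and the best bounds have been
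\begin{equation}\label{eq:oldg}
\Omega(n^{3/2})\le \log g(n,\eps)\le O(n^{3/2}\log n).
\end{equation}

Gunby, He and Narayanan~\cite{GHN} were led to covers of $\cT_n$ when asking whether the Kahn--Kalai conjecture has an analogue for decreasing properties. The \emph{expectation threshold} $q(\cT_n)$ is the least $q$ for which some cover $\mathcal C$ satisfies $\sum_{C\in\mathcal C}(1-q)^{|K_n\setminus C|}\le 1/2$. The \emph{fractional expectation threshold} $q_f(\cT_n)$ is the least $q$ for which there are weights $a(C)\ge0$ on the graphs $C\subseteq K_n$ with
\begin{equation}\label{eq:frac}
\sum_{C\supseteq G}a(C)\ge1\ \text{ for all }G\in\cT_n \qquad\text{and}\qquad \sum_C a(C)(1-q)^{|K_n\setminus C|}\le \frac12.
\end{equation}
They proved that
\begin{equation}\label{eq:oldq}
\Omega\big(\sqrt{1/n}\big)\le q_f(\cT_n)\le q(\cT_n)\le O\big(\sqrt{\log n/n}\big).
\end{equation}
The true threshold has order $1/n$, so no such analogue exists. Warnke~\cite{Warnke} simplified the lower bound and extended it to other forbidden graphs. The authors of~\cite{GHN} also introduced the least size $f(m,n)$ of a cover in which every container has $m$ non-edges (equivalently, at least $m$ non-edges). They showed that $\log f(m,n)=\Omega(m/\sqrt n)$, and for $m=\Theta(n^2)$ their bounds are those in (\ref{eq:oldg}). Here we close the gaps in (\ref{eq:oldg}) and (\ref{eq:oldq}). Neither side of (\ref{eq:oldg}) turns out to be sharp.

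\begin{theorem}\label{thm:containers}
For every fixed $0<\eps<1/6$, we have $\log g(n,\eps)=\Theta\big(n^{3/2}\sqrt{\log n}\big)$.
\end{theorem}

\begin{theorem}\label{thm:threshold}
Both $q(\cT_n)$ and $q_f(\cT_n)$ have order $\sqrt{\log n/n}$. Moreover, for fixed $\eps>0$ and uniformly for $n\log n\le m\le(1/4-\eps)n^2$,
$$\log f(m,n)=\Theta\big(m\sqrt{\log n/n}\big).$$
\end{theorem}

For the lower bounds we construct a random triangle-free graph that is edge-disjoint from any given graph $S$ with probability at most $\exp(-\Omega(|S|\sqrt{\log n/n}))$. A union bound over cliques $S$ turns this into Kim's theorem~\cite{Kim} that the Ramsey number $r(3,t)$ is $\Omega(t^2/\log t)$. The construction works for independent sets in hypergraphs in general. For an $r$-uniform hypergraph ($r$-graph) $\cH$, let $\Delta_\ell$ be the largest number of edges containing a given set of $\ell$ vertices. Let $\Delta^*$ be the maximum, over distinct vertices $u$ and $v$, of the number of $(r-1)$-sets $B$ such that $B\cup\{u\}$ and $B\cup\{v\}$ are both edges.

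\begin{theorem}[\bf Main result]\label{thm:main}
For all $r\ge2$ and $0<\eps<1$ there is $c>0$ such that the following holds for all $\theta,\delta>0$ and $N\ge N_0(r,\eps,\theta,\delta)$. Let $\cH$ be an $r$-graph on an $N$-set $V$, let $1/N\le p\le N^{-\eps}$, and suppose that
\begin{equation}\label{eq:hyp}
\Delta_1p^{r-1}\le c\log N,\qquad \Delta^*p^{r-1}\le N^{-\eps},\qquad \Delta_\ell\, p^{r-\ell}\le N^{-\eps}\quad(2\le\ell\le r-1).
\end{equation}
Then there is a random independent set $I$ of $\cH$ such that, for every $S\subseteq V$,
$$\EE\,\ee^{-\theta|I\cap S|}\le\exp\big(-(1-\ee^{-\theta}-\delta)\,p|S|\big).$$
In particular, for $\theta=1$ and $\delta=1/10$ we get $\PP(I\cap S=\emptyset)\le \ee^{-p|S|/2}$ for every $S\subseteq V$.
\end{theorem}

Apart from $\delta$, this is the usual bound for a binomial random set of density $p$, although a vertex of such a set may lie in $\Theta(\log N)$ edges inside it. The hypotheses (\ref{eq:hyp}) are of the kind introduced by Bennett and Bohman~\cite{BB}, who found independent sets of size $\Omega(pN)$ with the random greedy algorithm. Schillewaert and Verstra\"ete~\cite{SV} recently found maximal independent sets of asymptotically prescribed size under similar hypotheses. The new feature of Theorem~\ref{thm:main} is an exponential bound that holds for all $S$, whatever their size or shape.

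Theorem~\ref{thm:main} shows that a logarithmic factor is needed in the container theorem for a wide class of forbidden subgraphs. For a $k$-graph $F$ with $v_F$ vertices and $e_F\ge2$ edges, put $m_F=(e_F-1)/(v_F-k)$. Call $F$ \emph{strictly balanced} if $m_{F'}<m_F$ for every proper subgraph $F'$ with at least two edges.

\begin{corollary}\label{cor:F}
Let $F$ be a strictly balanced $k$-graph with minimum degree at least two. There is $c_F>0$ such that, for large $n$, some random $F$-free $k$-graph $G$ on $[n]$ satisfies
$$\PP(G\cap S=\emptyset)\le\exp\big(-c_F\,n^{-1/m_F}(\log n)^{1/(e_F-1)}|S|\big)\qquad\text{for all }S\subseteq\tbinom{[n]}k.$$
Consequently, any cover of the $F$-free $k$-graphs on $[n]$ by containers with $\Omega(n^k)$ non-edges each has at least $\exp\big(\Omega(n^{k-1/m_F}(\log n)^{1/(e_F-1)})\big)$ members.
\end{corollary}

The last bound is sharp for the triangle. It is also sharp for the $3$-graph $K_4^-$ with four vertices and three edges, as we note in Section~\ref{sec:upper}.

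Our proof uses the nibble method~\cite{AKS,Rodl}, in the form developed for triangle-free graphs by Kim~\cite{Kim} and by Guo and Warnke~\cite{GW}, and for $K_4^-$-free $3$-graphs by Mubayi and Spanier~\cite{MS}. We take two devices from this line of work. One is stabilization, in which extra vertices are discarded so that all open vertices survive a round with the same probability. The other is to let the picked set contain forbidden configurations and to delete a maximal disjoint family of them, an idea of Krivelevich~\cite{Kriv} based on~\cite{ET}. In~\cite{Kim,GW,MS} the sets $S$ to be hit are cliques or complete bipartite graphs (inside a link, in the case of~\cite{MS}), and the analysis relies on their shape. The recent improvements of the constant for $r(3,t)$ in~\cite{CJMS,HHKP} are likewise aimed at cliques. To treat arbitrary $S$, we show that one round acts on any set almost as it acts on a member of a small family of representatives (Lemma~\ref{lem:net}), and we condition on all representatives behaving typically. The upper bounds in Theorems~\ref{thm:containers} and~\ref{thm:threshold} come from a separate elementary argument.

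Some questions remain. We do not know the correct power of $\log n$ for $K_4$-free graphs, where Corollary~\ref{cor:F} gives $1/5$ and the container theorem gives $1$. We have not determined $f(m,n)$ for $m$ much smaller than $n\log n$. Finally, our containers are not indexed by small subgraphs of the graphs they cover, so they do not replace those of~\cite{BMS,ST} in applications to sparse random graphs.

\section{Nibble Algorithm}\label{sec:alg}

In Sections~\ref{sec:alg}--\ref{sec:hit} we fix $r,\eps,\theta,\delta$ and take $N$ large. Asymptotic notation may depend on these four constants, but not on $\cH$, $p$, $S$ or the round. Set
$$\beta:=\frac{\eps}{100r},\qquad c:=\frac{\beta}{8r},\qquad \kappa:=\beta\log N,\qquad L:=\lceil N^{\eps/50}\rceil,\qquad\sigma:=\frac1L,\qquad\gamma:=N^{-\eps/2},$$
and for $0\le i\le L$ set
$$q_i:=\ee^{-i\sigma\kappa}\qquad\text{and}\qquad w_i:=p/q_i.$$
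Let $R_1,\dots,R_L$ be independent random subsets of $V$, where $R_{i+1}$ contains each vertex independently with probability $\sigma w_i$.

The algorithm keeps a set $E_i$ of \emph{picked} vertices and a disjoint set $O_i$ of \emph{open} vertices, beginning with $E_0=\emptyset$ and $O_0=V$. Call distinct $u,v\in O_i$ \emph{adjacent} at time $i$ if some $e\in\cH$ contains both and satisfies $e\setminus\{u,v\}\subseteq E_i$. Let $N_i[v]\subseteq O_i$ consist of $v$ and the vertices adjacent to it. Time $i$ is \emph{regular} if
\begin{align}
w_i|N_i[v]|&\le\kappa/2 &&\text{for all }v\in O_i,\label{eq:deg}\\
w_i|N_i[u]\cap N_i[v]|&\le\gamma &&\text{for all distinct }u,v\in O_i.\label{eq:codeg}
\end{align}

Let $0\le i<L$. If time $i$ is not regular, we give up and put $\Gamma_{i+1}=O_{i+1}=\emptyset$ and $E_{i+1}=E_i$. Otherwise, define the stabilization probability $y_v=y_{v,i}$ of $v\in O_i$ by
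\begin{equation}\label{eq:y}
(1-y_v)(1-\sigma w_i)^{|N_i[v]|}=\ee^{-\sigma\kappa}.
\end{equation}
Lemma~\ref{lem:est} shows that $y_v\in[0,1]$. Using fresh randomness, put each $v\in O_i$ into a set $Y_{i+1}$ independently with probability $y_v$. Then let
$$\Gamma_{i+1}:=R_{i+1}\cap O_i,\qquad E_{i+1}:=E_i\cup\Gamma_{i+1},\qquad O_{i+1}:=\{v\in O_i\setminus Y_{i+1}:N_i[v]\cap\Gamma_{i+1}=\emptyset\}.$$

We claim that every edge $e\subseteq E_L$ has two vertices picked in the same round. If not, let $u\in\Gamma_{i+1}$ and $v\in\Gamma_{j+1}$, with $i<j$, be the last two vertices of $e$ to be picked. Then $u$ and $v$ are adjacent at time $i$, so $v\notin O_{i+1}$. This contradicts $v\in O_j\subseteq O_{i+1}$.

We remove all such edges at the very end. A \emph{collision} is a pair $(e,t)$, where $e\in\cH$ and $t:e\to[L]$ is not injective. It \emph{occurs} if $v\in R_{t(v)}$ for all $v\in e$. By some fixed rule, choose a maximal family $\mathcal B$ of occurring collisions whose edges are pairwise disjoint, and let
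$$I_0:=E_L\setminus\bigcup_{(e,t)\in\mathcal B}e.$$
Every edge inside $E_L$ belongs to an occurring collision, so by maximality it loses a vertex. Thus $I_0$ is independent. The set $I$ of Theorem~\ref{thm:main} will be $I_0$ conditioned on a likely event.

\section{Expected Trajectories}

This section is motivation only. By (\ref{eq:y}), an open vertex survives a round with probability exactly $\ee^{-\sigma\kappa}$. As long as all times are regular, we therefore expect
$$\PP(v\in O_i)\approx q_i\qquad\text{and}\qquad\PP(v\in\Gamma_{i+1})\approx q_i\sigma w_i=\sigma p.$$
Given $S\subseteq V$, put $X_i=w_i|S\cap O_i|$. This behaves like a martingale starting at $p|S|$, and round $i+1$ picks about $\sigma X_i$ vertices of $S$. Hence it should suffice to keep $X_i$ from falling, outside an event of probability $\exp(-\Omega(p|S|))$.

A single picked vertex can lower $X_i$ by about $\kappa$. The total variance may then be of order $\kappa^2p|S|$, and martingale inequalities give only $\exp(-\Omega(p|S|/\log^2N))$. To recover this loss we split the change in each round into two parts. The first has very small variance. The second is one of a short list of random variables that does not depend on $S$, and we control the whole list at once by conditioning.

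\section{Technical Estimates}

Put $\eta:=3\kappa\gamma^{1/4}$. The first lemma is a calculation, which we carry out in the Appendix.

\begin{lemma}\label{lem:est}
For $0\le i\le L$ we have
\begin{equation}\label{eq:w}
w_i\le p\,\ee^{\kappa}=pN^\beta\le N^{-\eps+\beta}=o(\gamma).
\end{equation}
Each of the quantities
\begin{equation}\label{eq:small}
\sigma\kappa^2,\qquad \kappa\gamma,\qquad \ee^\kappa\eta,\qquad\sigma\ee^{r\kappa}\log N,\qquad\gamma^{1/2}\sigma^{-1}\kappa^4\log N
\end{equation}
is $N^{-\Omega(1)}$. If time $i<L$ is regular and $v\in O_i$, then
\begin{equation}\label{eq:ybound}
0\le y_v\le\sigma\kappa-\sigma w_i|N_i[v]|.
\end{equation}
\end{lemma}

Now fix a regular time $i$ and write $w=w_i$. For real functions on $O_i$ we use the inner product $\langle g,h\rangle=w\sum_{u\in O_i}g(u)h(u)$ and its norm. For $T\subseteq O_i$, define
$$h_T(u):=w|N_i[u]\cap T|.$$
This is the weight that $T$ loses when $u$ is picked. Writing $x=w|T|$, we get from (\ref{eq:deg}) that
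\begin{equation}\label{eq:h}
0\le h_T\le\kappa/2,\qquad\langle h_T,1\rangle=w^2\sum_{v\in T}|N_i[v]|\le\kappa x/2,\qquad\|h_T\|^2\le\kappa^2x/4.
\end{equation}
The next lemma says that, up to small errors, there are few functions $h_T$. Its proof applies Maurey's sampling argument (see~\cite{Pisier}) to the square of the adjacency operator.

\begin{lemma}\label{lem:net}
At a regular time $i$, one can assign to each $T\subseteq O_i$ a representative $T^*\subseteq O_i$ so that the following hold, with $x=w|T|$.
\begin{enumerate}
\item[(a)] $\|h_T-h_{T^*}\|^2\le\eta x$.
\item[(b)] If $x\le\gamma^{-1/2}$, then $T^*=\emptyset$.
\item[(c)] If $x>\gamma^{-1/2}$, then $|T^*|=|T|$, and there are at most $\exp(2\gamma^{1/2}x\log N)$ representatives of this size.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $M$ given by $(Mg)(u)=w\sum_{v\in N_i[u]}g(v)$ is self-adjoint, and $h_T=M\one_T$. Let $\phi_v(u)=w|N_i[u]\cap N_i[v]|$, so that $M^2\one_T=w\sum_{v\in T}\phi_v$. By (\ref{eq:deg}) and (\ref{eq:codeg}), we have $\phi_v(v)\le\kappa/2$, $\phi_v(u)\le\gamma$ for $u\ne v$, and $\langle\phi_v,1\rangle=w^2\sum_{z\in N_i[v]}|N_i[z]|\le\kappa^2/4$. Since $w\le\gamma$,
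$$\|\phi_v\|^2\le\gamma\kappa^2/4+w\kappa^2/4\le\gamma\kappa^2.$$

If $x\le\gamma^{-1/2}$, then
$$\|h_T\|^2=\langle\one_T,M^2\one_T\rangle=w^2\sum_{u,v\in T}\phi_v(u)\le\gamma x^2+w\kappa x\le\eta x,$$
so $T^*=\emptyset$ satisfies (a).

Suppose that $x>\gamma^{-1/2}$, and let $k=\lceil\gamma^{1/2}x\rceil\le2\gamma^{1/2}x$. Choose $v_1,\dots,v_k\in T$ independently and uniformly. The function $x\phi_{v_j}$ has mean $M^2\one_T$, and hence
$$\EE\Big\|\frac xk\sum_{j=1}^k\phi_{v_j}-M^2\one_T\Big\|^2\le\frac{x^2\gamma\kappa^2}{k}\le\gamma^{1/2}\kappa^2x.$$
Label $T$ with a sequence $(v_1,\dots,v_k)$ for which the squared norm is at most $\gamma^{1/2}\kappa^2x$. Among the sets with a given size and label, choose one to represent them all. There are at most $N^k$ labels for each size, which gives (c). As $T$ and $T^*$ have the same size and label, the function $g=\one_T-\one_{T^*}$ satisfies $\|M^2g\|\le2\gamma^{1/4}\kappa\sqrt x$ and $\|g\|\le\sqrt{2x}$. Therefore
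$$\|h_T-h_{T^*}\|^2=\langle g,M^2g\rangle\le2\sqrt2\,\gamma^{1/4}\kappa x\le\eta x.\qedhere$$
\end{proof}

\section{Events}

Let $\cF_i$ be the $\sigma$-algebra generated by the first $i$ rounds, and let $\cD_i\in\cF_i$ be the event that time $i$ is regular. On $\cD_i$ we choose the representatives of Lemma~\ref{lem:net} by a fixed rule, so that they are determined by $\cF_i$. For $u\in O_i$ let $\xi_u$ be the indicator of $u\in\Gamma_{i+1}$, and for $T\subseteq O_i$ let
$$Z(T):=\sum_{u\in O_i}h_T(u)(\xi_u-\sigma w_i).$$
Define the events
\begin{align*}
\cR_{i+1}&:=\cD_i\cap\big\{Z(T^*)\le\sigma w_i|T^*|/\kappa\ \text{ for all }T\subseteq O_i\big\},\\
\cG_{i}&:=\cR_1\cap\dots\cap\cR_i.
\end{align*}
Here $\cG_0$ is the whole space, and we write $\cG=\cG_L$. None of these events refers to a target set $S$. Theorem~\ref{thm:main} will follow from the next two lemmas.

\begin{lemma}\label{lem:good}
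$\PP(\cG)\ge1-N^{-\omega(1)}$.
\end{lemma}

\begin{lemma}\label{lem:hit}
Fix $0<a<1-\ee^{-\theta}$. For large $N$ and all $S\subseteq V$,
$$\EE\big(\one_{\cG}\,\ee^{-\theta|E_L\cap S|}\big)\le\ee^{-ap|S|}.$$
\end{lemma}

\section{Concentration bounds}

If $\xi$ is a Bernoulli variable with mean $\pi$, then
\begin{equation}\label{eq:mgf}
\EE\,\ee^{t\xi}\le\exp\big(\pi(\ee^t-1)\big)\ \text{ for all real }t,\qquad\EE\,\ee^{t(\xi-\pi)}\le\ee^{\pi t^2}\ \text{ for }|t|\le1.
\end{equation}
We also need the following form of the high moment method for upper tails (compare~\cite{JOR}). It requires no independence, and we prove it in the Appendix. Given positive weights $(\pi_z)_{z\in\Omega}$ and $J\subseteq\Omega$, write $\pi(J)=\prod_{z\in J}\pi_z$.

\begin{lemma}\label{lem:moment}
Let $s,k$ be positive integers, and let $W$ be a random subset of a finite set $\Omega$ with $\PP(J\subseteq W)\le3\pi(J)$ whenever $|J|\le sk$. Let $(A_\alpha)$ be a finite family of subsets of $\Omega$ of size at most $s$, with repetitions allowed, and put
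$$\mu_J:=\sum_{\alpha:\,A_\alpha\supseteq J}\pi(A_\alpha\setminus J).$$
Suppose that $\mu_\emptyset\le\mu$ and $\mu_J\le\mu'$ for all $J\ne\emptyset$, where $\mu>0$. Then, with probability at least $1-3\cdot2^{-k}$, at most $2(\mu+(sk)^s\mu')$ indices $\alpha$ satisfy $A_\alpha\subseteq W$.
\end{lemma}

\section{Proof of Lemma \ref{lem:good}}

Since $L\le N$, it is enough to show that $\PP(\neg\cD_i)\le N^{-\omega(1)}$ and $\PP(\cD_i\cap\neg\cR_{i+1})\le N^{-\omega(1)}$ for each $i<L$. We first use stabilization to compare the process with a product measure.

\begin{lemma}\label{lem:spread}
If $A,B\subseteq V$ and $|A|+|B|\le\gamma^{-1/2}$, then for $0\le i\le L$,
$$\PP(A\subseteq E_i\text{ and }B\subseteq O_i)\le3p^{|A|}q_i^{|B|}.$$
\end{lemma}

\begin{proof}
We may assume that $A$ and $B$ are disjoint, as otherwise the probability is zero. Specify the round $t(v)\in[i]$ in which each $v\in A$ is picked. For $0\le j<i$, let
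$$A_j=\{v\in A:t(v)=j+1\}\qquad\text{and}\qquad B_j=B\cup\{v\in A:t(v)>j+1\}.$$
We claim that, whenever $A_j\cup B_j\subseteq O_j$,
\begin{equation}\label{eq:onestep}
\PP(A_j\subseteq\Gamma_{j+1},\ B_j\subseteq O_{j+1}\mid\cF_j)\le(\sigma w_j)^{|A_j|}\,\ee^{-\sigma\kappa|B_j|}\,\ee^{\sigma}.
\end{equation}
This is clear if time $j$ is not regular, so assume that it is. Put $U=\bigcup_{v\in B_j}N_j[v]$. If $A_j$ meets $U$, the probability is zero. Otherwise it equals
$$(\sigma w_j)^{|A_j|}(1-\sigma w_j)^{|U|}\prod_{v\in B_j}(1-y_v).$$
By (\ref{eq:codeg}) and $|B_j|^2\gamma\le1$, we have $|U|\ge\sum_{v\in B_j}|N_j[v]|-1/(2w_j)$. Now (\ref{eq:onestep}) follows from (\ref{eq:y}) and $(1-\sigma w_j)^{-1/(2w_j)}\le\ee^\sigma$.

Multiply (\ref{eq:onestep}) over $j<i$. Each vertex of $B$ contributes $q_i$, each $v\in A$ contributes $q_{t(v)-1}\sigma w_{t(v)-1}=\sigma p$, and the error factors have product at most $\ee<3$. Summing over the at most $L^{|A|}$ choices of $t$ gives the result.
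\end{proof}

\subsection{Bound on $\neg\cD$}

We apply Lemma~\ref{lem:moment} with $s=2r$ and $k=\lceil\log^2N\rceil$. Let $\Omega$ consist of a picked copy of $V$, with weights $p$, and an open copy of $V$, with weights $q_i$. Let $W$ consist of $E_i$ in the first copy and $O_i$ in the second. Lemma~\ref{lem:spread} verifies the assumption on $W$. Note that $(sk)^s=N^{o(1)}$ and $2^{-k}=N^{-\omega(1)}$.

We begin with (\ref{eq:deg}). Fix $v\in V$. For each pair $\alpha=(e,u)$ with $v\in e\in\cH$ and $u\in e\setminus\{v\}$, let $A_\alpha$ consist of the open copy of $u$ and the picked copies of $e\setminus\{u,v\}$. If $v\in O_i$, then $|N_i[v]|-1$ is at most the number of $\alpha$ with $A_\alpha\subseteq W$. By (\ref{eq:hyp}),
$$w_i\mu_\emptyset\le w_i\,r\Delta_1p^{r-2}q_i=r\Delta_1p^{r-1}\le\kappa/8.$$
A set $J$ of size $j\in[r-1]$ lies in $A_\alpha$ for at most $r\Delta_{j+1}$ indices $\alpha$. If $j\le r-2$, then $A_\alpha\setminus J$ has at least $r-2-j$ picked elements, so $\mu_J\le r\Delta_{j+1}p^{r-2-j}\le rN^{-\eps}/p$. If $j=r-1$, then $\mu_J\le r\le rN^{-\eps}/p$. By Lemma~\ref{lem:moment} and (\ref{eq:w}), with probability $1-N^{-\omega(1)}$ either $v\notin O_i$ or
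$$w_i|N_i[v]|\le w_i+\kappa/4+N^{-\eps+\beta+o(1)}\le\kappa/2.$$

For (\ref{eq:codeg}), fix distinct $u,v\in V$. Let $\alpha$ range over the triples $(e,e',z)$ with $e,e'\in\cH$, $u\in e\setminus e'$, $v\in e'\setminus e$ and $z\in e\cap e'$. Let $A_\alpha$ consist of the picked copies of $(e\cup e')\setminus\{u,v,z\}$. Suppose that $u,v\in O_i$. Then $u,v\notin E_i$, so each $z\in N_i[u]\cap N_i[v]$ other than $u$ and $v$ extends to such a triple with $A_\alpha\subseteq W$. We show that
\begin{equation}\label{eq:mucodeg}
p\mu_J=\sum_{\alpha:\,A_\alpha\supseteq J}p^{|(e\cup e')\setminus(J\cup\{u,v\})|}=O(N^{-\eps}\log N)\qquad\text{for every }J.
\end{equation}
Each pair $(e,e')$ appears in at most $r$ triples, so it suffices to sum over pairs.

\medskip\noindent{\bf Case 1.} $J=\emptyset$. For $1\le j\le r-2$, the pairs with $|e\cap e'|=j$ contribute at most
$$2^r(\Delta_1p^{r-1})(\Delta_{j+1}p^{r-j-1})=O(N^{-\eps}\log N).$$
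Those with $|e\cap e'|=r-1$ contribute at most $\Delta^*p^{r-1}\le N^{-\eps}$.

\medskip\noindent{\bf Case 2.} $J\ne\emptyset$. We may assume that $|J|\le2r$. By symmetry, it is enough to count the pairs in which $e$ meets $J$. Put $P=\{u\}\cup(J\cap e)$ and $P'=e'\cap(e\cup J\cup\{v\})$, so that the exponent in (\ref{eq:mucodeg}) is $|e\setminus P|+|e'\setminus P'|$. As $u,z\notin J$, we have $2\le|P|\le r-1$. There are $O(1)$ choices for $P$, and for each of them $\sum_{e\supseteq P}p^{|e\setminus P|}\le N^{-\eps}$. Given $e$, there are $O(1)$ choices for $P'$. As $v,z\in P'$, we have $2\le|P'|\le r$, and so $\sum_{e'\supseteq P'}p^{|e'\setminus P'|}\le1$. The total is $O(N^{-\eps})$.

\medskip
This proves (\ref{eq:mucodeg}). By Lemma~\ref{lem:moment} and (\ref{eq:w}), with probability $1-N^{-\omega(1)}$ either $\{u,v\}\not\subseteq O_i$ or
$$w_i|N_i[u]\cap N_i[v]|\le2w_i+N^{-\eps+\beta+o(1)}\le\gamma.$$
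A union bound over vertices and pairs gives $\PP(\neg\cD_i)\le N^{-\omega(1)}$.

\subsection{Bound on $\neg\cR$}

Condition on $\cF_i$ and suppose that $\cD_i$ holds. The empty representative causes no trouble, since $Z(\emptyset)=0$. Let $T^*$ be a nonempty representative, so that $x=w_i|T^*|>\gamma^{-1/2}$. Put $\lambda=2/\kappa^3$. By Markov's inequality, (\ref{eq:mgf}) and (\ref{eq:h}),
$$\PP\big(Z(T^*)>\sigma x/\kappa\big)\le\exp\big(-\lambda\sigma x/\kappa+\sigma\lambda^2\|h_{T^*}\|^2\big)\le\exp(-\sigma x/\kappa^4).$$
By Lemma~\ref{lem:net}(c) and the last quantity in (\ref{eq:small}), the probability that some representative of this size fails is at most
$$\exp\Big(2\gamma^{1/2}x\log N-\frac{\sigma x}{\kappa^4}\Big)\le\exp\Big(-\frac{\sigma\gamma^{-1/2}}{2\kappa^4}\Big)\le N^{-\omega(1)}.$$
There are at most $N$ sizes, so $\PP(\cD_i\cap\neg\cR_{i+1})\le N^{-\omega(1)}$. This proves Lemma~\ref{lem:good}.\qed

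\section{Meeting a prescribed set}\label{sec:hit}

\subsection{Proof of Lemma \ref{lem:hit}}

Put $X_i=w_i|S\cap O_i|$ and $a_i=a(1-i\sigma)$, and define
$$\Psi_i:=\one_{\cG_i}\exp\big(-\theta|E_i\cap S|-a_iX_i\big).$$
Then $\Psi_0=\ee^{-ap|S|}$ and $\Psi_L=\one_\cG\,\ee^{-\theta|E_L\cap S|}$, so it suffices to show that $\EE(\Psi_{i+1}\mid\cF_i)\le\Psi_i$. Condition on $\cF_i$. We may assume that $\cG_i\cap\cD_i$ holds, since otherwise $\Psi_{i+1}=0$. Write $w=w_i$, $T=S\cap O_i$ and $x=X_i=w|T|$, and let
$$Z':=w\sum_{v\in T}(\one_{v\in Y_{i+1}}-y_v).$$

A vertex $v\in T$ leaves the open set only if $v\in Y_{i+1}$ or $N_i[v]$ meets $\Gamma_{i+1}$. Together with (\ref{eq:h}) and (\ref{eq:ybound}), this gives
\begin{align*}
w|T\setminus O_{i+1}|&\le\sum_{u\in O_i}h_T(u)\xi_u+w|T\cap Y_{i+1}|\\
&=Z(T)+Z'+w\sum_{v\in T}\big(\sigma w|N_i[v]|+y_v\big)\le Z(T)+Z'+\sigma\kappa x.
\end{align*}
Let $b=a_{i+1}\ee^{\sigma\kappa}$, which lies in $[0,1]$ for large $N$. As $w_{i+1}=\ee^{\sigma\kappa}w$, we obtain
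$$a_{i+1}X_{i+1}\ge b(1-\sigma\kappa)x-bZ(T)-bZ'.$$
Moreover $b(1-\sigma\kappa)\ge a_{i+1}(1-\sigma^2\kappa^2)\ge a_i-a\sigma-\sigma^2\kappa^2$.

We now subtract the representative. Let $g=b(h_T-h_{T^*})$. By (\ref{eq:h}) and Lemma~\ref{lem:net}(a),
\begin{equation}\label{eq:g}
|g|\le\kappa\qquad\text{and}\qquad\|g\|^2\le\eta x.
\end{equation}
On $\cR_{i+1}$ we have $Z(T^*)\le\sigma x/\kappa$, and hence $bZ(T)\le\sum_ug(u)(\xi_u-\sigma w)+\sigma x/\kappa$. Off $\cR_{i+1}$ we have $\Psi_{i+1}=0$. In both cases,
\begin{equation}\label{eq:ratio}
\frac{\Psi_{i+1}}{\Psi_i}\le\ee^{(a+\sigma\kappa^2+1/\kappa)\sigma x}\cdot\ee^{bZ'}\cdot\exp\Big(\sum_{u\in O_i}g(u)(\xi_u-\sigma w)-\theta\sum_{u\in T}\xi_u\Big).
\end{equation}

The last two factors are independent. By (\ref{eq:mgf}), (\ref{eq:ybound}) and (\ref{eq:w}),
$$\EE\,\ee^{bZ'}\le\exp\Big(w^2\sum_{v\in T}y_v\Big)\le\ee^{\kappa\gamma\sigma x}.$$
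By (\ref{eq:mgf}), the last factor of (\ref{eq:ratio}) has mean at most $\exp\big(\sigma\langle\ee^{g-\theta\one_T}-1-g,1\rangle\big)$. Using $|g|\le\kappa$ and $\ee^g\ge1-|g|$, we have the pointwise bound
\begin{align*}
\ee^{g-\theta\one_T}-1-g&=(\ee^g-1-g)-(1-\ee^{-\theta})\one_T\,\ee^g\\
&\le\ee^\kappa g^2+\one_T|g|-(1-\ee^{-\theta})\one_T.
\end{align*}
By (\ref{eq:g}) and the Cauchy--Schwarz inequality, it follows that
$$\langle\ee^{g-\theta\one_T}-1-g,1\rangle\le\big(\ee^\kappa\eta+\sqrt\eta-(1-\ee^{-\theta})\big)x.$$
Inserting these estimates in (\ref{eq:ratio}) and using (\ref{eq:small}), we conclude that
$$\EE(\Psi_{i+1}\mid\cF_i)\le\Psi_i\exp\Big(\big(a-(1-\ee^{-\theta})+o(1)\big)\sigma x\Big)\le\Psi_i.$$
This proves Lemma~\ref{lem:hit}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $I$ have the law of $I_0$ conditioned on $\cG$. We may assume that $S\ne\emptyset$ and $\delta<1-\ee^{-\theta}$. Let $B$ be the number of collisions in $\mathcal B$ whose edge meets $S$, so that
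$$|I_0\cap S|\ge|E_L\cap S|-rB.$$
An edge lies in at most $r^2L^{r-1}$ collisions, and by (\ref{eq:w}) each occurs with probability at most $(\sigma p\ee^\kappa)^r$. By (\ref{eq:hyp}) and (\ref{eq:small}), the expected number of occurring collisions whose edge meets $S$ is therefore at most
$$\nu:=|S|\Delta_1r^2L^{r-1}(\sigma p\ee^\kappa)^r=r^2\sigma\ee^{r\kappa}(\Delta_1p^{r-1})\,p|S|=o(p|S|).$$
Collisions with disjoint edges occur independently. So, as in~\cite{ET}, we have $\EE\binom Bj\le\nu^j/j!$ for all $j$, and hence
$$\EE\,z^B=\sum_{j\ge0}(z-1)^j\,\EE\tbinom Bj\le\ee^{(z-1)\nu}\qquad\text{for }z\ge1.$$

Put $\rho=\delta/4$ and $a=1-\ee^{-\theta}-\rho$. H\"older's inequality and Lemma~\ref{lem:hit} give
\begin{align*}
\EE\big(\one_\cG\,\ee^{-\theta|I_0\cap S|}\big)&\le\Big(\EE\,\one_\cG\,\ee^{-\theta|E_L\cap S|/(1-\rho)}\Big)^{1-\rho}\Big(\EE\,\ee^{\theta rB/\rho}\Big)^\rho\\
&\le\exp\big(-(1-\rho)ap|S|+o(p|S|)\big).
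\end{align*}
Here $(1-\rho)a\ge1-\ee^{-\theta}-\delta/2$. Since $p|S|\ge1/N$, Lemma~\ref{lem:good} shows that $1/\PP(\cG)=\ee^{o(p|S|)}$. Dividing by $\PP(\cG)$ completes the proof.\qed

\section{Containers}

\subsection{Lower bounds}

\begin{proof}[Proof of Corollary \ref{cor:F}]
Let $V=\binom{[n]}k$ and $r=e_F$, and let the edges of $\cH$ be the copies of $F$. Put $p=2c_Fn^{-1/m_F}(\log n)^{1/(r-1)}$. The degree assumption gives $v_F\le kr/2$, so $0<1/m_F<k$. Hence $1/N\le p\le N^{-\Omega(1)}$. Since $\Delta_1=O(n^{v_F-k})$, we have $\Delta_1p^{r-1}=O(c_F^{r-1}\log n)$.

Let $2\le\ell\le r-1$. Any $\ell$ edges of a copy of $F$, spanning $v'$ vertices, lie in $O(n^{v_F-v'})$ copies. By strict balance,
$$n^{v_F-v'}p^{r-\ell}=n^{-(v'-k)+(\ell-1)/m_F+o(1)}=n^{-\Omega(1)}.$$
Next, suppose that $B\cup\{u\}$ and $B\cup\{u'\}$ are copies of $F$, where $u$ and $u'$ are distinct $k$-sets. As $F$ has minimum degree at least two, $B$ spans all $v_F$ vertices of either copy. These vertices include $u\cup u'$, which has size at least $k+1$. Thus $\Delta^*=O(n^{v_F-k-1})$ and $\Delta^*p^{r-1}=n^{-1+o(1)}$.

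So (\ref{eq:hyp}) holds if we choose first $\eps$ and then $c_F$ small enough, and Theorem~\ref{thm:main} supplies $G$. For any cover $\mathcal C$ we have $1\le\sum_{C\in\mathcal C}\PP(G\subseteq C)$. Applying the bound with $S=V\setminus C$ gives the last assertion.
\end{proof}

For the triangle, Corollary~\ref{cor:F} gives $\tau=\Theta(\sqrt{\log n/n})$ and a random $G\in\cT_n$ such that
$$\PP(G\subseteq C)\le\ee^{-\tau|K_n\setminus C|}\qquad\text{for every }C\subseteq K_n.$$
It follows that $f(m,n)\ge\ee^{\tau m}$. A pair lies in fewer than $n$ triangles of $K_n$, so a graph with at most $\eps n^3$ triangles has at least $(1/6-\eps-o(1))n^2$ non-edges. Hence $\log g(n,\eps)=\Omega(\tau n^2)$. Finally, let $q\le\tau/2$ and let the weights $a(C)$ satisfy the first condition in (\ref{eq:frac}). Then $1-q\ge\ee^{-\tau}$, and so
$$\sum_Ca(C)(1-q)^{|K_n\setminus C|}\ge\sum_Ca(C)\PP(G\subseteq C)\ge1.$$
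Thus $q_f(\cT_n)\ge\tau/2$. With the upper bound in (\ref{eq:oldq}), this determines the order of both thresholds. It remains to bound $g$ and $f$ from above.

\subsection{Upper bounds}\label{sec:upper}

Fix $0<\alpha<1$, let $n$ be large, and put $d:=\lceil\sqrt{n\log n}\rceil$. Implicit constants may depend on $\alpha$. Given a graph $H$ on $[n]$, call a vertex set \emph{$H$-dense} if it has exactly $2d$ vertices and spans at least $\alpha d^2/4$ edges of $H$.

As in~\cite{GHN}, we use the fact that naming an independent set of size $\Theta(d)$ is a cheap way to exclude $\Theta(d^2)$ pairs. We do this as often as possible. Given $G\in\cT_n$, start with $H=K_n$, and while some independent set of $G$ is $H$-dense, delete from $H$ all pairs inside one such set. We call this \emph{pruning}. Throughout, $G\subseteq H$. After $t$ steps at least $t\alpha d^2/4$ pairs have been deleted, and over all $G$ there are at most $n^{2dt}$ possibilities for $H$. When pruning ends, no neighborhood $N_G(v)$ contains an $H$-dense set, because $N_G(v)$ is independent. The next lemma, a variant of the Kleitman--Winston algorithm~\cite{KW}, then locates most of each neighborhood at almost no cost.

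\begin{lemma}\label{lem:nbhd}
For every graph $H$ on $[n]$ there is a family $\cU(H)$ of $\exp(O(\log^2n))$ subsets of $[n]$, each spanning at most $\alpha n^2$ edges of $H$, with the following property. If $X\subseteq[n]$ contains no $H$-dense set, then $|X\setminus U|\le4d/\alpha$ for some $U\in\cU(H)$.
\end{lemma}

\begin{proof}
All adjacencies are in $H$. Given $X$, start with $U=[n]$ and repeat the following while $U$ spans more than $\alpha n^2$ edges. Let $B$ be the set of vertices of $U$ with at least $\alpha n$ neighbors in $U$. Summing degrees gives $2\alpha n^2<|B|n+\alpha n^2$, so $|B|>\alpha n$. If $|X\cap B|<d$, remove $B$ from $U$.

Otherwise, take a $d$-set $Q\subseteq X\cap B$, and let $k=\lceil16\alpha^{-2}\log n\rceil$. By Hoeffding's inequality and a union bound, there is a sequence $v_1,\dots,v_k\in Q$ such that
$$\frac{|\{j:uv_j\in H\}|}k\le\frac{|N_H(u)\cap Q|}d+\frac\alpha4\qquad\text{for all }u\in[n].$$
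Let $B'$ be the set of $u\in U$ with $uv_j\in H$ for at least $\alpha k/2$ indices $j$. Since each $v_j$ lies in $B$, we have $k\alpha n\le|B'|k+n\alpha k/2$, so $|B'|\ge\alpha n/2$. Every vertex of $B'$ has at least $\alpha d/4$ neighbors in $Q$. Hence $Q$ together with any $d$ vertices of $(X\cap B')\setminus Q$ would be $H$-dense, and so $|X\cap B'|<2d$. Remove $B'$ from $U$.

Each step removes at least $\alpha n/2$ vertices, of which fewer than $2d$ lie in $X$. So there are at most $2/\alpha$ steps, and the final set satisfies $|X\setminus U|\le4d/\alpha$. Given $H$ and the current $U$, a step has at most $n^k+1$ possible outcomes. We let $\cU(H)$ be the family of all possible final sets.
\end{proof}

Listing the $O(nd)$ edges missed by Lemma~\ref{lem:nbhd} would cost an extra factor of $\log n$. We only need to cover them, which is cheaper.

\begin{lemma}\label{lem:sparse}
For every finite set $\Omega$ and integer $\ell\ge1$, there are at most $2^{\lceil\ell/\alpha\rceil}$ subsets of $\Omega$, each of size at most $\alpha|\Omega|+\ell$, such that every subset of $\Omega$ of size at most $\ell$ lies in one of them.
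\end{lemma}

\begin{proof}
Split $\Omega$ into $\lceil\ell/\alpha\rceil$ classes of size at most $\alpha|\Omega|/\ell+1$, and take all unions of at most $\ell$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:containers}]
Let $\alpha=\eps/2$. Given $G\in\cT_n$, prune to the end. This takes $O(n^2/d^2)$ steps, so the resulting graph $H$ is one of $\exp(O(n^2\log n/d))=\exp(O(nd))$ graphs. For each vertex $v$, choose $U_v\in\cU(H)$ with $|N_G(v)\setminus U_v|\le4d/\alpha$. There are $\exp(O(n\log^2n))$ possibilities for these sets. The graph
$$H':=\{uv\in H:u\in U_v\text{ and }v\in U_u\}$$
contains all but at most $\ell=\lceil4nd/\alpha\rceil$ edges of $G$. By Lemma~\ref{lem:sparse} with $\Omega=K_n$, the remaining edges lie in one of $\exp(O(nd))$ fixed graphs $W$ with at most $\alpha n^2$ edges.

We take $H'\cup W$ as the container of $G$. At most $\alpha n^3$ of its triangles use an edge of $W$. A triangle of $H'$ through $v$ gives an edge of $H$ inside $U_v$, so $H'$ has at most $\alpha n^3$ triangles. Hence the container has at most $\eps n^3$ triangles, and $\log g(n,\eps)=O(nd)$.
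\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We must show that $\log f(m,n)=O(md/n)$. By supersaturation~\cite{ES}, there is $\eps'>0$ such that, for large $n$, every $n$-vertex graph with at most $\eps'n^3$ triangles has at most $(1/4+\eps/2)n^2$ edges. So Theorem~\ref{thm:containers} handles the range $n^2/100\le m\le(1/4-\eps)n^2$.

Suppose that $n\log n\le m\le n^2/100$, and let $\alpha=1/100$. Given $G\in\cT_n$, prune, but stop early if at least $m$ pairs have been deleted. This takes $O(m/d^2)$ steps, so there are $\exp(O(m\log n/d))=\exp(O(md/n))$ possibilities for $H$. If $H$ has at least $m$ non-edges, it is the container of $G$.

Otherwise pruning has ended, and we choose $U_v\in\cU(H)$ as before, but only for $v\in[s]$, where $s=\lceil8m/n\rceil\le n/4$. Since $\binom{|U_v|}2\le\alpha n^2+m\le n^2/50$, we have $|U_v|\le n/4$. Therefore the set of pairs
$$\Omega:=\{uv:v\in[s],\ u\notin[s]\cup U_v\}$$
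has size at least $sn/2\ge4m$. It contains at most $\ell=\lceil4sd/\alpha\rceil=o(|\Omega|)$ edges of $G$. By Lemma~\ref{lem:sparse}, these lie in one of $\exp(O(sd))$ sets $W\subseteq\Omega$ with $|W|\le|\Omega|/2$. The complement of $\Omega\setminus W$ contains $G$ and has at least $m$ non-edges. The number of containers obtained in this way is at most
$$\exp\big(O(md/n+s\log^2n+sd)\big)=\exp(O(md/n)).\qedhere$$
\end{proof}

Finally, a $3$-graph is $K_4^-$-free exactly when all its vertex links are triangle-free. Choose a container $C_v$ from Theorem~\ref{thm:containers} for the link of each $v\in[n]$, and keep the triples $e$ with $e\setminus\{v\}\in C_v$ for all $v\in e$. This covers the $K_4^-$-free $3$-graphs by $\exp(O(n^{5/2}\sqrt{\log n}))$ containers with at most $\eps n^4$ copies of $K_4^-$ each. For small $\eps$ these have $\Omega(n^3)$ non-edges, so Corollary~\ref{cor:F} is sharp for $K_4^-$.

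\section{Appendix}

\subsection{Proof of Lemma \ref{lem:est}}

We have $q_i\ge q_L=\ee^{-\kappa}=N^{-\beta}$, $p\le N^{-\eps}$ and $\beta\le\eps/200$, which give (\ref{eq:w}). The five quantities in (\ref{eq:small}) have the form $N^{-t+o(1)}$, where $t$ is respectively
$$\frac\eps{50},\qquad\frac\eps2,\qquad\frac\eps8-\beta,\qquad\frac\eps{100},\qquad\frac\eps4-\frac\eps{50}.$$
For (\ref{eq:ybound}), put $D=\sigma w_i|N_i[v]|$, so that $D\le\sigma\kappa/2$ by (\ref{eq:deg}). As $\sigma w_i\le1/2$,
$$\ee^{-\sigma\kappa}\le\ee^{-2D}\le(1-\sigma w_i)^{|N_i[v]|}\le\ee^{-D}.$$
By (\ref{eq:y}), this yields $1\ge1-y_v\ge\ee^{D-\sigma\kappa}\ge1+D-\sigma\kappa$.\qed

\subsection{Proof of Lemma \ref{lem:moment}}

Let $X$ be the number of $\alpha$ with $A_\alpha\subseteq W$. Then
$$\EE X^k\le3\sum_{\alpha_1,\dots,\alpha_k}\pi(A_{\alpha_1}\cup\dots\cup A_{\alpha_k}).$$
For any $U\subseteq\Omega$ with $|U|\le sk$, grouping the indices $\alpha$ by $J=A_\alpha\cap U$ gives
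$$\sum_\alpha\pi(A_\alpha\setminus U)\le\sum_{J\subseteq U,\ |J|\le s}\mu_J\le\mu+(sk)^s\mu'.$$
Summing over $\alpha_k,\alpha_{k-1},\dots,\alpha_1$ in turn, we get $\EE X^k\le3(\mu+(sk)^s\mu')^k$. Markov's inequality finishes the proof.\qed

\end{document}
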